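\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\KW}{\textnormal{KW}}
\newcommand{\tU}{\textnormal{U}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\bits}{\{0,1\}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\code}{\operatorname{code}}

\begin{document}
\title{Composition of a Universal Relation and a Function: A Sharper Theorem for Most Functions and an Explicit Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The KRW conjecture says that formula depth is roughly additive under composition. A much studied relaxation replaces the outer function by the universal relation, and predicts that $\CC(\tU_m\diamond\KW_f)$ is about $m+\CC(\KW_f)$. For most $f:\bits^n\to\bits$, Wu proved the lower bound $m+n-O(\sqrt m)$ in a range of parameters, and Chukhin, Kulikov, Mihajlin and Smal improved it to $m+n-O(\log n)$ for $m\le n^2$. Wu conjectured that for every $f$ the loss is $o(\min\{m,\CC(\KW_f)\})$.

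We show that for most functions the loss is at most $2\log m+O(1)$ for all $m$, and that the complexity is always at least $m+n-\min\{\log m,n/2\}-2\log n-O(1)$. Our main result is that the conjecture for all functions is false. We give an explicit total function $f$ with $\CC(\KW_f)=(\frac65\pm o(1))\log n$ such that, for every $m$,
\[
\CC(\tU_m\diamond\KW_f)=\max\{m+\log n,\ \tfrac65\log n\}\pm o(\log n).
\]
Thus composing $f$ with a universal relation on $\frac15\log n$ bits costs asymptotically nothing, and for all larger $m$ one sixth of the complexity of $f$ disappears.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}
The best known depth lower bound for an explicit Boolean function is $(3-o(1))\log n$ \cite{Has98,Tal14}, far from the super-logarithmic bound needed for $\mathbf P\not\subseteq\mathbf{NC^1}$. Karchmer, Raz and Wigderson \cite{KRW95} showed that this separation would follow if the depth $\D(g\diamond f)$ of a block composition were always close to $\D(g)+\D(f)$. Their conjecture is usually studied through communication complexity. The depth $\D(f)$ equals the communication complexity of the relation $\KW_f$, in which Alice holds a $1$-input of $f$, Bob holds a $0$-input, and they look for a coordinate where the inputs differ \cite{KW90}.

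In the universal relation $\tU_m$ the players look for a difference between two arbitrary distinct $m$-bit strings. Replacing one or both functions by this relation gives three test cases for the KRW conjecture. Additivity is known for $\tU_m\diamond\tU_n$ \cite{EIRS01,HW93}, and for $\KW_g\diamond\tU_n$ with an arbitrary function $g$ \cite{GMWW17,KM18}. This paper is about the third case, $\tU_m\diamond\KW_f$. Here the players hold matrices $X,Y\in\bits^{m\times n}$ and must find an entry where they differ. They may answer $\bot$ if the vectors $f(X)=(f(X_1),\dots,f(X_m))$ and $f(Y)$ are equal.

This problem can be solved with $m+\CC(\KW_f)+O(1)$ bits, and it was conjectured that this is essentially optimal \cite{GMWW17,DM18}. Wu made the error term precise.

\begin{conj}[{\cite[Conjecture 1.4]{Wu23}}]\label{conj}
For $m,n$ in a suitable range, every non-constant $f:\bits^n\to\bits$ satisfies
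\[
\CC(\tU_m\diamond\KW_f)=m+\CC(\KW_f)-o(\min\{m,\CC(\KW_f)\}).
\]
\end{conj}

Mihajlin and Smal \cite{MS21} proved that some $f$ has $\CC(\tU_n\diamond\KW_f)\ge1.5n-o(n)$. Wu \cite{Wu23} proved the bound $m+n-O(\sqrt m)$ for most $f$ when $m=\omega(\log^2n)$ and $n=\omega(\sqrt m)$. Recently Chukhin, Kulikov, Mihajlin and Smal \cite{CKMS26} obtained $m+n-O(\log n)$ for most $f$ and all $m\le n^2$.

\subsection{Our results}
We first sharpen the theorem for most functions and remove the restriction on $m$.

\begin{thm}\label{most}
With probability $1-o(1)$, a uniformly random $f:\bits^n\to\bits$ satisfies, simultaneously for all $m\ge1$,
\[
\CC(\tU_m\diamond\KW_f)\ge m+n-\min\Bigl\{2\log m+\log\log n,\ \log m+2\log n,\ \frac n2+\log n\Bigr\}-O(1).
\]
\end{thm}

Every function has depth at most $n-\log\log n+O(1)$ \cite{Gas78}. So for most $f$ and all $m$,
\[
\CC(\tU_m\diamond\KW_f)\ge m+\CC(\KW_f)-2\log m-O(1),
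\]
with a loss that does not depend on $n$. In particular, most functions satisfy Conjecture~\ref{conj} whenever $\omega(1)\le m\le2^{o(n)}$. Our main result is that ``most'' cannot be replaced by ``all''.

\begin{thm}\label{main}
There is a polynomial-time computable family of total functions $f:\bits^n\to\bits$ such that $\CC(\KW_f)=(\frac65\pm o(1))\log n$ and, uniformly for all $m\ge1$,
\[
\CC(\tU_m\diamond\KW_f)=\max\{m+\log n,\ \tfrac65\log n\}\pm o(\log n).
\]
\end{thm}

For this function the loss is $\min\{m,\frac15\log n\}\pm o(\log n)$. Hence Conjecture~\ref{conj} fails for every $m=\Omega(\log n)$. This includes $m=n$ and the whole range of Wu's theorem.

A protocol for $\tU_m\diamond\KW_f$ also solves $\KW_{g\diamond f}$ for every $g$ on $m$ bits. So for $m=\lfloor\frac15\log n\rfloor$, \emph{every} outer function satisfies $\D(g\diamond f)\le\D(f)+o(m)$, although most have depth $m-o(m)$. The loss in Theorem~\ref{main} is logarithmic in $n$, so the theorem does not refute the weaker conjecture that allows an additive $O(\log(mn))$ term.

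\paragraph{Comparison with related works.}
Theorem~\ref{most} follows the plan of \cite{CKMS26}: pass to a dense set of matrices, turn the rest of the protocol into a formula that predicts $f(X)$, and take a union bound. Lemma~\ref{encode} is theirs. Our gain comes from applying the union bound separately to each term of a Fourier expansion of the success probability.

Two recent negative results are close to Theorem~\ref{main}. First, \cite{CKMS26} refutes a uniform version of a conjecture of Dinur and Meir on dense restrictions, using a function that is easier for random formulas than for deterministic ones. That argument gives a cheap protocol on a dense subset of the inputs. Our function has a gap of the same kind, and we obtain a cheap protocol on all inputs. Second, \cite{Cex26} constructs $F$ with $\D(F\diamond F)=(\frac32+o(1))\D(F)$, also with a logarithmic loss. That upper bound concerns one particular outer function, whereas a protocol for $\tU_m\diamond\KW_f$ has to handle all outer functions at once.

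\paragraph{Our approach.}
We outline the proof of Theorem~\ref{main}. The input of $f$ has $J$ blocks, a few of which are marked as dead. The value of $f$ can be computed from any live block. In the natural protocol for $\KW_f$, Alice spends $\log J$ bits naming a live block. In the composed problem with $m=\log J-1$, at least $2^m$ blocks are live in all of her rows, so she can choose the block so that its name also encodes $f(X)$. One message then serves both the outer and the inner problem.

The harder part is to show that these $\log J$ bits are needed in $\KW_f$ itself. For a total function, the promise that the live blocks agree must be cheap to check. We make each block a network that carries a flow modulo $2$ from a common set of sources. Agreement then follows from local checks, while reading the value requires a large parity.

A formula with too few leaves in each live block cannot compute this parity in any one of them, and we would like to apply a hybrid argument over the blocks. However, the hybrid inputs violate the local checks, and the formula can see this. We therefore cut the formula into pieces and evaluate each piece on its own random repairs of the hybrid input. An induction on the degree of polynomials shows that the reassembled formula cannot distinguish consecutive hybrids.

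\subsection{Organization of the rest of the paper}
Section~\ref{s2} collects definitions and known facts. Section~\ref{s3} proves Theorem~\ref{most} and Section~\ref{s4} proves Theorem~\ref{main}. These two sections are independent of each other. Section~\ref{s5} lists the questions that remain.

\section{Preliminaries and Notations}\label{s2}
Logarithms are in base $2$, $[n]=\{1,\dots,n\}$, and $X_i$ is the $i$-th row of a matrix $X$. A Boolean vector is \emph{even} or \emph{odd} according to its number of ones.

\subsection{Karchmer-Wigderson relations and their compositions}
A \emph{formula} is a binary tree of AND and OR gates whose leaves are literals or constants, and $\D(f)$ is the least depth of a formula for $f$. Protocols are deterministic, their output is determined by the leaf reached, and $\CC$ denotes the least depth of a protocol. We use $\CC(\KW_f)=\D(f)$ \cite{KW90} without further comment.

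\begin{lem}\label{addrows}
For every non-constant $f$ and all $m,m'\ge1$,
\[
\D(f)\le\CC(\tU_m\diamond\KW_f)\le\CC(\tU_{m+m'}\diamond\KW_f)\le\CC(\tU_m\diamond\KW_f)+m'+4.
\]
\end{lem}
\begin{proof}
The first two inequalities follow by fixing rows to the same value for both players. For the last one, the players compare the values of $f$ on the first $m'$ rows with a protocol of Tardos and Zwick \cite{TZ97}, which we recall.

The players speak alternately for $m'+1$ rounds, and both start unlocked. An unlocked speaker sends their own $i$-th bit in round $i\le m'$, and $0$ in round $m'+1$. An unlocked listener who in round $i\le m'$ hears a bit different from their own $i$-th bit becomes \emph{locked at $i$}. That player sends $1$ in round $i+1$ and $0$ in all later turns. At the end, each player says whether they are locked.

If neither is locked, the two strings are equal, and the players solve $\tU_m\diamond\KW_f$ on the other rows. Otherwise the last $1$ sent by a locked player reveals where that player locked, and the earliest locking position is a true difference. Alice sends her value of $f$ on this row, and they solve $\KW_f$ on it.
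\end{proof}

\subsection{Polynomials and Fourier analysis}
Norms and Fourier coefficients refer to the uniform probability measure. The degree of a real function on $\bits^p$ is the degree of its multilinear polynomial.

\begin{fact}[Hypercontractivity, see {\cite[Chapter 9]{OD14}}]\label{hyper}
If a subset $G$ of a Boolean cube has density $\gamma$ and $0\le\rho\le1$, then $\sum_I\rho^{|I|}\,\widehat{1_G}(I)^2\le\gamma^{2/(1+\rho)}$. The left side is the probability that two $\rho$-correlated points both lie in $G$.
\end{fact}

\begin{fact}[\cite{Rei11,BBC01}, see also \cite{Tal14}]\label{approx}
Let $0<\delta\le1/3$. A formula with $s$ literal leaves is approximated within $\delta$ at every point by a polynomial of degree $O(\sqrt s\log(1/\delta))$.
\end{fact}

\begin{fact}[\cite{NS94}]\label{junta}
A Boolean function of degree at most $d$ depends on at most $d2^{d-1}$ variables.
\end{fact}

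\begin{fact}\label{half}
Let $h:\bits^p\to\mathbb R$.
\begin{enumerate}
\item If $\deg h<p$, then $h$ has the same average on even and on odd vectors.
\item If $\deg h<p/2$ and $h$ vanishes on all even vectors, then $h=0$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $\chi$ be the parity character. The first claim says that $h$ is orthogonal to $\chi$. In the second claim $h=-h\chi$, and the two sides have Fourier support on sets of size less than $p/2$ and more than $p/2$, respectively.
\end{proof}

\section{A Composition Theorem for Most Functions}\label{s3}
We need two lemmas. The first turns a protocol into a formula that predicts $f(X)$, and we include its short proof for completeness.

\begin{lem}[The encoding lemma, \cite{CKMS26}]\label{encode}
Let $\Omega\subseteq\bits^n$ be non-empty, let $s\ge1$, and suppose that $\CC(\tU_m\diamond\KW_f)\le m-1+\log s$. Then there are a set $\mathcal X\subseteq\Omega^m$ of density at least $2^{1-m}$ and a formula $\phi(X,p)$ with at most $s$ leaves, in the entries of $X$ and new variables $(p_a)_{a\in\bits^m}$, such that $\phi(X,p)=p_{f(X)}$ for all $X\in\mathcal X$ and all $p$.
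\end{lem}
\begin{proof}
Run the protocol on the pairs $(X,X)$ with $X\in\Omega^m$. Follow the more popular child for $m-1$ steps, or until a leaf is reached, and let $\mathcal X$ be the set of surviving matrices. The remaining protocol has at most $s$ leaves and is correct on $\mathcal X\times\mathcal X$. Restrict it to this rectangle, and turn Alice's nodes into OR gates and Bob's nodes into AND gates.

Consider a leaf with rectangle $A\times B$. Label it $0$ if $A$ is empty, and $1$ if only $B$ is empty. Suppose both are non-empty. If the output is an entry, use the literal of that entry that is $1$ on $A$ and $0$ on $B$. If the output is $\bot$, then $f(X)$ has one value $a$ on $A\cup B$, and we use $p_a$. By induction, the formula at a node with rectangle $A\times B$ is $1$ on all $X\in A$ with $p_{f(X)}=1$ and $0$ on all $X\in B$ with $p_{f(X)}=0$. At the root this is the claim.
\end{proof}

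The second lemma is a tail bound. It uses hypercontractivity in a way familiar from one-way communication complexity \cite{GKK08}.

\begin{lem}[The correlation lemma]\label{chaos}
Let $|Y|=N$, $k\ge1$, $\ell\ge0$ and $A:Y^k\to\mathbb R$. Put $\eta=\ell/N+\sqrt{k/N}$. For uniform $\sigma\in\{\pm1\}^Y$, except with probability at most $e^{-\ell}$,
\[
\E_{y\in Y^k}\bigl[A(y)\sigma_{y_1}\cdots\sigma_{y_k}\bigr]\le\|A\|_2\,(13\eta)^{k/2}.
\]
\end{lem}
\begin{proof}
Suppose that the set $G$ of violating vectors has density $\gamma>e^{-\ell}$. Draw $\sigma,\sigma'$ independently and uniformly from $G$, and let $S=\sum_y\sigma_y\sigma'_y$. For $\theta>0$ and $\rho=\tanh\theta$, the density of a $\rho$-correlated pair is $\prod_y(1+\rho\sigma_y\sigma'_y)=e^{\theta S}/\cosh^N\theta$. By Fact~\ref{hyper},
\[
\E e^{\theta S}\le(\cosh\theta)^N\gamma^{-2\rho/(1+\rho)}\le\exp(N\theta^2/2+2\theta\ell).
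\]
For every $j$ we have $\E(S/N)^j=\E_{y\in Y^j}\bigl(\E_{\sigma\in G}\sigma_{y_1}\cdots\sigma_{y_j}\bigr)^2\ge0$. So $\E S^k\le k!\,\theta^{-k}\E e^{\theta S}$, and taking $\theta=k/(N\eta)$ gives $\E(S/N)^k\le\eta^ke^{5k/2}\le(13\eta)^k$. By Cauchy--Schwarz, the average over $\sigma\in G$ of the left side in the lemma is at most $\|A\|_2(13\eta)^{k/2}$. This contradicts the definition of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{most}]
Let $Y=\{y\in\bits^{n-1}:f(y0)\ne f(y1)\}$. With probability $1-o(1)$ its size $N$ is at least $2^n/8$. Condition on such a set $Y$. The signs $\sigma_y=(-1)^{f(y0)}$ for $y\in Y$ are then independent and uniform. Put $\Omega=Y\times\bits$, and write the rows of $X\in\Omega^m$ as $X_i=(y_i,b_i)$, so that $(-1)^{f(X_i)}=\sigma_{y_i}(-1)^{b_i}$.

For a map $\Phi:\Omega^m\to\bits^m$ and $I\subseteq[m]$, define
\[
\Phi_I(X)=(-1)^{\sum_{i\in I}\Phi(X)_i},\qquad
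A_I(y_I)=\E\bigl[\Phi_I(X)(-1)^{\sum_{i\in I}b_i}\bigm|y_I\bigr].
\]
Expanding the product $\prod_i\bigl(1+(-1)^{\Phi(X)_i+f(X_i)}\bigr)$ gives
\begin{equation}\label{expand}
2^m\Pr_X[\Phi(X)=f(X)]=1+\sum_{I\ne\emptyset}\E_{y_I}\Bigl[A_I(y_I)\prod_{i\in I}\sigma_{y_i}\Bigr].
\end{equation}
Given $\phi$ and $\mathcal X$ as in Lemma~\ref{encode}, we will define a map $\Phi$ that equals $f(X)$ on $\mathcal X$. The left side of \eqref{expand} is then at least $2$. For two choices of $s$ we show that, with probability $1-o(1)$, the right side is below $2$ for all possible $\phi$. This implies $\CC(\tU_m\diamond\KW_f)>m-1+\log s$.

Below, $c>0$ is a sufficiently small constant, and $C_1,C_2$ are large constants that do not depend on $c$. There are at most $(O(K))^s$ formulas with at most $s$ leaves and $K$ possible leaf labels.

\medskip\noindent\emph{First bound.}
Let $m\le n^2$ and $s=\lfloor c2^n/(m^2\log n)\rfloor$. Define $\Phi(X)_i$ by substituting $a_i$ for each $p_a$ in $\phi$. For $|I|=k$, the function $A_I$ is determined by $I$ and by the formula $\phi$ with each label $p_a$ shortened to the $k$ bits $(a_i)_{i\in I}$. There are $\exp(O(ks\log n))$ possibilities. Take $\ell=C_1ks\log n$. By a union bound, with probability $1-o(1)$ the conclusion of Lemma~\ref{chaos} holds for all of them, for all $k\le m\le n^2$. Here
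\[
13\eta\le13\bigl(8C_1ck/m^2+\sqrt{8k/2^n}\bigr)\le\frac{k}{16m^2}
\]
for large $n$. Since $\|A_I\|_2\le1$ and $k^{k/2}\le k!$, the sum in \eqref{expand} is at most
\[
\sum_{k\ge1}\frac{m^k}{k!}\Bigl(\frac{k}{16m^2}\Bigr)^{k/2}\le\sum_{k\ge1}4^{-k}<1 .
\]
This gives the first term of the minimum when $m\le n^2$. For $m>n^2$ the first term exceeds the second, so it is not needed.

\medskip\noindent\emph{Second bound.}
Let $m$ be arbitrary, and put
\[
s=\bigl\lfloor\max\{c2^n/(mn^2),\ \sqrt{c2^n}/n\}\bigr\rfloor,\qquad \mu=\min\{m,s\}.
\]
Then $\mu^2\le\mu s\le c2^n/n^2$. The formula $\phi$ mentions at most $\mu$ rows, and by symmetry we may assume that they lie in $[\mu]$. Number the variables $p_a$ that occur in $\phi$ from $1$ to $M$, where $1\le M\le s$. If the function $\phi(X,\cdot)$ equals one of these variables $p_a$, put $\Phi(X)=a$. Otherwise let $\Phi(X)$ be the vector $a$ of the first variable. Since $\Phi$ depends only on the first $\mu$ rows, $A_I=0$ unless $I\subseteq[\mu]$.

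The function $A_I$ is determined by $I$, by the formula with the variables $p_a$ replaced by their numbers, and by the $M$ parities $\sum_{i\in I}a_i\bmod2$. For given $(\mu,s)$ there are $\exp(O(sn))$ possibilities, and there are at most $4^n$ pairs $(\mu,s)$. With $\ell=C_2sn$, the conclusion of Lemma~\ref{chaos} holds for all of them with probability $1-o(1)$. For $|I|=k$ we now have
\[
13\eta\le\frac{13\,(8C_2c+\sqrt{8kc})}{\mu n}\le\frac{k}{64\mu n}.
\]

It remains to bound the norms. Fix $y_1,\dots,y_\mu$. The values of $\Phi$ partition the cube of vectors $(b_1,\dots,b_\mu)$ into sets $G_1,\dots,G_M$, with densities $\gamma_1,\dots,\gamma_M$. On this cube $|\widehat{\Phi_I}(I)|\le\sum_u|\widehat{1_{G_u}}(I)|$. The triangle inequality, Fact~\ref{hyper} with $\rho=1/n$, and concavity give
\[
\Bigl(\sum_{|I|=k}\widehat{\Phi_I}(I)^2\Bigr)^{1/2}\le n^{k/2}\sum_u\gamma_u^{n/(n+1)}\le n^{k/2}M^{1/(n+1)}\le2n^{k/2}.
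\]
The function $A_I$ is an average of $\widehat{\Phi_I}(I)$ over the $y_i$ with $i\notin I$. By Jensen's inequality, $\sum_{|I|=k}\|A_I\|_2^2\le4n^k$. By Cauchy--Schwarz, the sum in \eqref{expand} is at most
\[
\sum_{k\ge1}\Bigl(\frac{\mu^k}{k!}\Bigr)^{1/2}2n^{k/2}\Bigl(\frac{k}{64\mu n}\Bigr)^{k/2}\le2\sum_{k\ge1}\Bigl(\frac{\sqrt e}{8}\Bigr)^k<1 .
\]
This gives the other two terms of the minimum.
\end{proof}

\section{A Function for Which Composition Fails}\label{s4}
Throughout this section $t$ is a large integer, and
\[
q=2^t,\qquad J=q^2,\qquad B=\lfloor J/(4t)\rfloor .
\]
We define a function $f$ on $\Theta(tq^{10})$ variables. We then show that $\tU_{2t-1}\diamond\KW_f$ can be solved with $12t+O(\log t)$ bits, and that $\KW_f$ alone needs $12t-o(t)$ bits.

\subsection{The function}
\begin{defn}[The network]
The network is the following layered directed graph.
\begin{itemize}
\item Each of the layers $0,\dots,8t$ is a copy of $\bits^{8t}$. For $i<8t$, the vertex $b_1\cdots b_{8t}$ of layer $i$ has edges to $b_2\cdots b_{8t}0$ and $b_2\cdots b_{8t}1$ in layer $i+1$. These edges are \emph{wide}. The vertices of layer $0$ are the \emph{sources}, and those of layer $8t$ are the \emph{sites}.
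\item For $1\le i\le3t$, layer $8t+i$ is a copy of $\bits^{8t-i}$. Each vertex of the preceding layer has one edge into it, given by deleting the first bit. Each of the $q^5$ vertices of layer $11t$ has one \emph{output edge}, to a common \emph{sink}. All edges in this item are \emph{narrow}.
\end{itemize}
\end{defn}

For each source $v$ and site $w$ there is exactly one path from $v$ through $w$ to the sink. Its wide edges correspond to the windows of length $8t+1$ in the string $vw$, and its narrow edges correspond to suffixes of $w$ of length at least $5t$. This gives the following.

\begin{fact}\label{paths}
The narrow edges of the path depend only on $w$. If $w$ is uniform, the path contains any given narrow edge with probability at most $q^{-5}$. If $v$ and $w$ are uniform and independent, it contains any given wide edge with probability at most $q^{-8}$.
\end{fact}

\begin{defn}[The function $f$]
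An input consists of
\begin{itemize}
\item a bit $z_v$ for each source $v$;
\item $J$ copies of the network, with one bit on each edge of each copy;
\item counters $c_1,\dots,c_J$, each written with $2t$ bits. We put $c_0=0$.
\end{itemize}
The counters are \emph{well formed} if $c_j-c_{j-1}\in\bits$ for all $j$ and $c_J\le B$. Network $j$ is \emph{live} if $c_j=c_{j-1}$, and \emph{dead} otherwise. A network is \emph{consistent} if at every vertex except the sink the XOR of the outgoing bits equals the XOR of the incoming bits, where the incoming bit of a source $v$ is $z_v$. The input is \emph{valid} if the counters are well formed and every live network is consistent. We put $f=\bigoplus_vz_v$ on valid inputs and $f=0$ on all other inputs.
\end{defn}

The function is total and computable in polynomial time. Adding up the constraints shows that in a consistent network the XOR of the output edges is $\bigoplus_vz_v$.

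\subsection{A protocol for the composition}
\begin{lem}[The absorption lemma]\label{absorb}
$\CC(\tU_{2t-1}\diamond\KW_f)\le12t+O(\log t)$.
\end{lem}
\begin{proof}
Let $m=2t-1$, so that $2^m=J/2$. For an input $x$ of $f$, let $\bar c_j(x)$ be its counter $c_j$ if its counters are well formed, and $0$ otherwise. Let $\varphi_j(x)$ be $1$ if $x$ is valid and the output edges of network $j$ have XOR $1$, and $0$ otherwise. Then
\begin{equation}\label{agree}
\bar c_j(x)=\bar c_{j-1}(x)\quad\Longrightarrow\quad\varphi_j(x)=f(x).
\end{equation}
For a matrix $X$ with $m$ rows, put
\[
\pos_j(X)=j-\sum_{i=1}^m\bar c_j(X_i),
\]
and let $\code_j(X)\in\bits^m$ be the binary expansion of $\pos_j(X)\bmod2^m$. Let $Q_j(X)=1$ if every $i\in[m]$ satisfies
\[
\bar c_j(X_i)=\bar c_{j-1}(X_i)\quad\text{and}\quad\varphi_j(X_i)=\code_j(X)_i ,
\]
and let $Q_j(X)=0$ otherwise. By \eqref{agree}, $Q_j(X)=1$ implies $f(X)=\code_j(X)$.

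We claim that every $X$ has $Q_j(X)=1$ for some $j$. The sequence $\pos_j(X)$ starts at $\pos_0(X)=0$ and ends at $\pos_J(X)\ge J-mB\ge2^m$. It increases by at most $1$ in each step, and it increases in step $j$ only if $\bar c_j(X_i)=\bar c_{j-1}(X_i)$ for all $i$. Let $a\in[2^m]$ be congruent modulo $2^m$ to the number with binary expansion $f(X)$. At the first $j$ with $\pos_j(X)\ge a$, the sequence increases and takes the value $a$. By \eqref{agree}, this $j$ has $Q_j(X)=1$.

Next we bound the depths. Comparing numbers of $O(t)$ bits, and adding $O(t)$ such numbers, takes depth $O(\log t)$. Being well formed is an AND of $J+1$ conditions of this kind, so each bit of $\bar c_j$ or $\code_j$ has depth $2t+O(\log t)$. Validity is an AND of $O(tq^{10})$ conditions of depth $O(\log t)$, since each vertex constraint involves at most four bits. The XOR of $q^5$ bits has depth at most $10t$. Hence $\varphi_j$ and $Q_j$ have depth $10t+O(\log t)$.

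In the protocol, Alice uses $2t$ bits to send an index $j$ with $Q_j(X)=1$, and Bob replies with $Q_j(Y)$.
\begin{itemize}
\item If $Q_j(Y)=0$, they solve $\KW_{Q_j}$. This finds a differing entry with $10t+O(\log t)$ more bits.
\item If $Q_j(Y)=1$, then $f(X)=\code_j(X)$ and $f(Y)=\code_j(Y)$. Alice sends $f(X)$. Bob either announces that $f(X)=f(Y)$, and the output is $\bot$, or names a position $i$ where the two vectors differ. In the latter case they solve the KW relation of the $i$-th bit of $\code_j$, or of its negation. This takes $4t+O(\log t)$ more bits.\qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{partial}
For partial functions, with all rows promised to lie in the domain, the networks are not needed and the saving is larger. Take well formed counters and $J$ blocks of $J$ bits. Promise that all live blocks have the same OR, and let this OR be the value.

A formula with fewer than $BJ$ leaves reads fewer than $B$ blocks completely. Declare these blocks dead. The formula then cannot distinguish all-zero blocks from blocks in which each live one has a single unread bit set to $1$. So the depth is at least $4t-O(\log t)$. In the protocol above, $\varphi_j$ now has depth $2t$ and the bits of $\code_j$ have depth $O(\log t)$. So the composition with $\tU_{2t-1}$ costs only $4t+O(\log t)$ bits, which saves half of the inner complexity.
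\end{rem}

\subsection{The depth of the function}
\begin{thm}\label{depth}
$\D(f)\ge12t-o(t)$.
\end{thm}

The proof takes up this subsection. Fix $0<\epsilon<1$ and put
\[
d=\lceil5/\epsilon\rceil,\qquad k=4d+1,\qquad r=d2^d+1 .
\]
Implied constants may depend on $\epsilon$, and $t$ is sufficiently large. Suppose that a formula $F$ of depth at most $(12-4\epsilon)t$ computes $f$. We derive a contradiction.

\paragraph{Choosing the dead networks.}
Fix well formed counters so that the dead networks are the $B$ networks with the most leaves in $F$, and set their edge bits to $0$. Let $Z$ be the set of live networks. Each of them has at most
\begin{equation}\label{light}
q^{12-4\epsilon}/B=O(tq^{10-4\epsilon})
\end{equation}
leaves in $F$. The remaining variables are the bits $z_v$ and the edge bits of the live networks. We call the narrow edge bits \emph{narrow variables}, and all the others, including the $z_v$, \emph{wide variables}. Let $V$ be the $\mathbb F_2$-linear space of assignments in which all live networks are consistent. On $V$, the formula $F$ computes the linear function $\lambda=\bigoplus_vz_v$.

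The next lemma says that a small formula has constant degree on a random low-dimensional affine subspace of $V$ with sparse directions. The passage from approximate degree to exact degree under a restriction follows Tal's proof of shrinkage \cite{Tal14}.

\begin{lem}[The restriction lemma]\label{restrict}
Let $A$ be a set of variables, and let $\psi$ be a formula with at most $s\le q^{10-3\epsilon}$ leaves in $A$. Let $U$ be a subspace of $\mathbb F_2^p$, where $p=O(1)$. Let $\Lambda:U\to V$ be a random linear map whose values are supported in $A$. Suppose that there are random sets of variables $R_0,R_1,\dots,R_p$ such that
\begin{itemize}
\item for all $u\in U$, the wide part of $\Lambda u$ is supported in $R_0$, and its narrow part is $\sum_{i=1}^pu_i1_{R_i}$;
\item $R_0$ contains any given variable with probability $O(q^{-8})$;
\item $R_1,\dots,R_p$ are independent, and each contains any given variable with probability $O(q^{-5})$.
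\end{itemize}
Let $x\in V$ be uniform and independent of $\Lambda$ and these sets. Then, except with probability
\[
O(t\sqrt s\,q^{-8}+q^{-5}),
\]
the function $h(u)=\psi(x+\Lambda u)$ agrees on $U$ with a real polynomial of degree at most $d$ in those variables $u_i$ for which $R_i\ne\emptyset$.
\end{lem}
\begin{proof}
For a set $S$ of variables, let $\chi_S(x)=(-1)^{\sum_{e\in S}x_e}$. Apply Fact~\ref{approx} with $\delta=q^{-3}$ to each fixing of the variables outside $A$. This shows that $\psi$ is pointwise within $q^{-3}$ of a linear combination of characters $\chi_S$ with $|S\cap A|\le D$, where $D=O(t\sqrt s)$. Call a character of $V$ \emph{short} if it is the restriction of such a $\chi_S$. By Parseval's identity on $V$, the Fourier weight of $\psi|_V$ outside the short characters is at most $q^{-6}$. Its total weight is at most $1$.

Call a character of $U$ \emph{good} if it equals $\prod_{i\in I}(-1)^{u_i}$ for a set $I$ of at most $d$ indices with $R_i\ne\emptyset$. Fix a short character $\chi=\chi_S|_V$ with $|S\cap A|\le D$. Then $\chi\circ\Lambda=\chi_{S\cap A}\circ\Lambda$ is good unless $S\cap A$ meets $R_0$ or meets more than $d$ of the sets $R_1,\dots,R_p$. This has probability at most
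\[
O(Dq^{-8})+O\bigl((Dq^{-5})^{d+1}\bigr)=O(t\sqrt s\,q^{-8}+q^{-5}),
\]
because $Dq^{-5}\le q^{-\epsilon}$.

For fixed $\Lambda$ and a character $\xi$ of $U$, we have $\widehat h(\xi)=\sum_{\chi\circ\Lambda=\xi}\widehat\psi(\chi)\chi(x)$, where $\chi$ runs over the characters of $V$. Hence $\E_x\widehat h(\xi)^2=\sum_{\chi\circ\Lambda=\xi}\widehat\psi(\chi)^2$. It follows that the expected Fourier weight of $h$ outside the good characters is $O(t\sqrt s\,q^{-8}+q^{-5})$. Since $h$ takes values in $\bits$, each of its non-zero Fourier coefficients has absolute value at least $2^{-p}$. Markov's inequality finishes the proof.
\end{proof}

\paragraph{Pieces and copies.}
Cut $F$ at depth $2t$. The subformulas rooted there, together with the leaves at smaller depth, are the \emph{pieces}. There are at most $q^2$ pieces, and each has at most $q^{10-4\epsilon}$ leaves. Make $r$ \emph{copies} of each piece. We index the copies by $\alpha$, and write $\psi_\alpha$ for the piece of which $\alpha$ is a copy.

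Let $T$ be the monotone formula obtained from $F$ by replacing each piece with a fixed monotone formula for the majority of $r$ new variables, one for each of its copies. Then $T$ has $O(q^2)$ nodes and depth $O(t)$. We write $T_g$ for its subformula at a node $g$. The majority votes will play the role of self-correction, as in \cite{BLR93}.

\paragraph{The hybrid experiment.}
For $j\in Z$, let $P_j(v,w)$ be the indicator vector of the path from $v$ through $w$ in network $j$. For a tuple $\mathbf w=(w_1,\dots,w_k)$ of sites and $u\in\bits^k$, put
\[
P_j(v,\mathbf w,u)=\sum_{i=1}^ku_iP_j(v,w_i)\quad\text{over }\mathbb F_2 .
\]
A sum of an even number of paths with a common source in one network lies in $V$.

Given a pattern $\pi\in\bits^Z$, make the following uniform and independent choices:
\begin{itemize}
\item a point $x\in V$;
\item for each $j\in Z$, a \emph{shared} $k$-tuple $\mathbf w_j$ of sites and a vector $u_j\in\bits^k$ of parity $\pi_j$;
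\item for each $j\in Z$ and each copy $\alpha$, a source $v_j^\alpha$, a \emph{private} $k$-tuple $\mathbf w_j^\alpha$ of sites, and a vector $u_j^\alpha\in\bits^k$ of parity $\pi_j$.
\end{itemize}
Copy $\alpha$ is evaluated at the point
\begin{equation}\label{point}
x^\alpha=x+\sum_{j\in Z}\Bigl(P_j(v_j^\alpha,\mathbf w_j,u_j)+P_j(v_j^\alpha,\mathbf w_j^\alpha,u_j^\alpha)\Bigr).
\end{equation}
This point lies in $V$ for every $\pi$, since the private paths repair the parity of the shared ones. Define
\[
\beta(\pi)=\Pr\Bigl[T\bigl((\psi_\alpha(x^\alpha))_\alpha\bigr)=\lambda(x)\Bigr].
\]

\begin{lem}[The endpoint lemma]\label{ends}
$\beta(0,\dots,0)=1-o(1)$ and $\beta(1,\dots,1)=o(1)$.
\end{lem}
\begin{proof}
Let $\pi=(b,\dots,b)$. Choose a fresh uniform source $v$, let $e_v$ be the unit vector of the variable $z_v$, and put
\[
y=x+be_v+\sum_{j\in Z}P_j(v,\mathbf w_j,u_j).
\]
In every live network the number of added paths has parity $b$. So $y\in V$ and $\lambda(y)=\lambda(x)\oplus b$. The vectors $N^\alpha=x^\alpha+y\in V$ do not involve $x$, and $y$ is uniform in $V$ and independent of all choices other than $x$.

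Fix a piece $\psi$ with copies $\alpha_1,\dots,\alpha_r$. We apply Lemma~\ref{restrict} at the point $y$, with $A$ the set of all variables, $U=\mathbb F_2^r$ and $\Lambda u=\sum_iu_iN^{\alpha_i}$. Let $R_i$ be the narrow support of $N^{\alpha_i}$. The narrow parts of the shared paths cancel in $N^{\alpha_i}$, so $R_i$ depends only on the private choices of $\alpha_i$. These sets are therefore independent, and by Fact~\ref{paths} each contains a given variable with probability at most $kq^{-5}$. Let $R_0$ consist of $z_v$ and the wide edges of all paths involved. There are $O(1)$ such paths in each network, so $R_0$ contains a given variable with probability $O(q^{-8})$.

Thus, except with probability $O(tq^{-3})$, the Boolean function $\psi(y+\Lambda u)$ has degree at most $d$. By Fact~\ref{junta} it then depends on fewer than $r/2$ variables. Its value at $0$ is $\psi(y)$, and its value at the $i$-th unit vector is $\psi(x^{\alpha_i})$. So the majority of the values $\psi(x^{\alpha_i})$ is $\psi(y)$. With probability $1-o(1)$ this holds for all of the at most $q^2$ pieces, and then $T$ outputs $F(y)=\lambda(x)\oplus b$.
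\end{proof}

\begin{lem}[The hybrid lemma]\label{step}
If $\pi$ and $\pi'$ differ in one coordinate, then $|\beta(\pi)-\beta(\pi')|=o(q^{-2})$, uniformly in $\pi$ and $\pi'$.
\end{lem}
\begin{proof}
Suppose that $\pi_j=0$ and $\pi'_j=1$. We drop the subscript $j$ from $P_j$, $\mathbf w_j$, $v_j^\alpha$ and $\mathbf w_j^\alpha$. Let $a^\alpha\in V$ be the sum of the terms in \eqref{point} that belong to networks other than $j$. In every use of Lemma~\ref{restrict} below, $A$ is the set of variables of network $j$, and the hypotheses on the sets $R_i$ follow from Fact~\ref{paths}.

For a node $g$ of $T$, let $s_g$ be the number of leaves in $A$ after the pieces are substituted into $T_g$. By \eqref{light}, $s_g=O(tq^{10-4\epsilon})\le q^{10-3\epsilon}$. Since $T$ has depth $O(t)$, we also have $\sum_gs_g=O(t^2q^{10-4\epsilon})$. There are $O(q^2)$ nodes, so Cauchy--Schwarz gives
\begin{equation}\label{budget}
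\sum_g\bigl(t\sqrt{s_g}\,q^{-8}+q^{-5}\bigr)=O(t^2q^{-2-2\epsilon}+q^{-3})=o(q^{-2}).
\end{equation}
Every copy labels a leaf of $T$. So we may use Lemma~\ref{restrict} a constant number of times for each copy and each node, with total failure probability $o(q^{-2})$.

\medskip\noindent\emph{Step 1: the private parities do not matter.}
For $u,u'\in\bits^k$ of equal parity, put
\[
h_\alpha(u,u')=\psi_\alpha\bigl(x+a^\alpha+P(v^\alpha,\mathbf w,u)+P(v^\alpha,\mathbf w^\alpha,u')\bigr).
\]
Apply Lemma~\ref{restrict} at the uniform point $x+a^\alpha$, with $U$ the space of even vectors in $\mathbb F_2^{2k}$. Except with probability $o(q^{-2})$, every $h_\alpha$ agrees on its domain with a polynomial $\tilde h_\alpha$ of degree at most $d$. Call this event $\mathcal E_1$. The function $\tilde h_\alpha^2-\tilde h_\alpha$ has degree at most $2d<k$ and vanishes on even vectors. By Fact~\ref{half}, $\tilde h_\alpha$ is therefore Boolean on all of $\bits^{2k}$. If $\mathcal E_1$ fails, put $\tilde h_\alpha=0$ for all $\alpha$.

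The functions $\tilde h_\alpha$ and the event $\mathcal E_1$ are determined by the choices other than $u_j$ and the $u_j^\alpha$. Those choices have the same distribution under $\pi$ and $\pi'$. Draw independent uniform \emph{even} vectors $u^\alpha\in\bits^k$, and define
\[
H_g(u)=T_g\bigl((\tilde h_\alpha(u,u^\alpha))_\alpha\bigr)\qquad\text{for all }u\in\bits^k .
\]
Let $H$ be this function at the root. Let $\beta_b=\Pr[H(u)=\lambda(x)]$, where $u$ is a fresh uniform vector of parity $b$. Clearly $|\beta(\pi)-\beta_0|\le\Pr[\neg\mathcal E_1]$.

Under $\pi'$ the private vectors are odd. However, $\tilde h_\alpha(u,\cdot)$ is Boolean and has degree less than $k$. By Fact~\ref{half}, its value has the same distribution on a uniform odd vector as on a uniform even one. The private vectors of different copies are independent, so the joint distribution of these values is also the same. Hence $|\beta(\pi')-\beta_1|\le\Pr[\neg\mathcal E_1]$.

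By Fact~\ref{half} again, $|\beta_0-\beta_1|\le\Pr[\deg H>d]$. It remains to bound this probability.

\medskip\noindent\emph{Step 2: every $H_g$ has low degree on even vectors.}
Choose a fresh uniform source $v^*$, and put $b^\alpha=a^\alpha+P(v^\alpha,\mathbf w^\alpha,u^\alpha)\in V$. For even $u$, the vector $P(v^\alpha,\mathbf w,u)+P(v^*,\mathbf w,u)$ lies in $V$ and has no narrow part. Apply Lemma~\ref{restrict} to this single direction, with $p=1$ and $R_1=\emptyset$, at the point $x+b^\alpha+P(v^*,\mathbf w,u)$. This point is uniform and independent of the direction, because $x$ is. There are $O(1)$ vectors $u$. So, except with probability $o(q^{-2})$,
\[
h_\alpha(u,u^\alpha)=\psi_\alpha\bigl(x+b^\alpha+P(v^*,\mathbf w,u)\bigr)\qquad\text{for all $\alpha$ and all even }u .
\]
Call this event $\mathcal E_2$.

Now condition on the vectors $b^\alpha$, which are independent of $(x,v^*,\mathbf w)$. Shifting the input of a formula by a fixed vector only negates some of its literals. So
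\[
\Psi_g(y)=T_g\bigl((\psi_\alpha(y+b^\alpha))_\alpha\bigr)
\]
is a fixed formula with $s_g$ leaves in $A$. Apply Lemma~\ref{restrict} to $\Psi_g$ at the point $x$, with $U$ the space of even vectors in $\mathbb F_2^k$ and $\Lambda u=P(v^*,\mathbf w,u)$. By \eqref{budget}, except with probability $o(q^{-2})$, for every $g$ the function $\Psi_g(x+\Lambda u)$ agrees on $U$ with a polynomial of degree at most $d$. Call this event $\mathcal E_3$. When $\mathcal E_1$ and $\mathcal E_2$ hold, $H_g(u)=\Psi_g(x+\Lambda u)$ for all even $u$.

\medskip\noindent\emph{Step 3: every $H_g$ has low degree on the whole cube.}
Assume $\mathcal E_1$, $\mathcal E_2$ and $\mathcal E_3$. We show by induction from the leaves that $\deg H_g\le d$. At a leaf this holds by Step~1. At an AND or OR gate, the induction hypothesis gives $\deg H_g\le2d$. By Step~2, $H_g$ agrees on even vectors with a polynomial of degree at most $d$. Their difference has degree at most $2d<k/2$, so it is zero by Fact~\ref{half}. Hence $\Pr[\deg H>d]=o(q^{-2})$.
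\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth}]
Change $\pi$ from $(0,\dots,0)$ to $(1,\dots,1)$ one coordinate at a time. There are at most $q^2$ steps, so by Lemma~\ref{step} the value $\beta(\pi)$ changes by $o(1)$ in total. This contradicts Lemma~\ref{ends}. Hence $\D(f)>(12-4\epsilon)t$ for every fixed $\epsilon$ and all large $t$.
\end{proof}

\subsection{The complexity for every \texorpdfstring{$m$}{m}}
We can now prove Theorem~\ref{main} in terms of the parameter $t$.

\begin{thm}\label{final}
$\D(f)=12t\pm o(t)$ and, uniformly for all $m\ge1$,
\[
\max\{m+10t,\ 12t-o(t)\}\le\CC(\tU_m\diamond\KW_f)\le\max\{m+10t,\ 12t\}+O(\log t).
\]
\end{thm}
\begin{proof}
Both upper bounds follow from Lemmas~\ref{absorb} and~\ref{addrows}. The lower bound $12t-o(t)$ follows from Theorem~\ref{depth} and Lemma~\ref{addrows}. It remains to prove the lower bound $m+10t$.

Let $x^*$ be an input with all counters $0$, with $z_v=1$ for a single source $v$, and with one path from $v$ to the sink in each network. Then $f(x^*)=1$. There are at least $q^{10}$ edge variables, and flipping any one of them makes $x^*$ invalid.

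Consider a protocol with $L$ leaves. For each row $i$, choose an edge variable $e_i$ so that the number of leaves with output $(i,e_i)$ is least. In total, at most $L/q^{10}$ leaves have one of these $m$ outputs. Restrict row $i$ of both players to two values, namely $x^*$ and $x^*$ with $e_i$ flipped. The $2^m$ remaining matrices have distinct vectors $f(X)$. So the leaves with outputs $(i,e_i)$ partition the pairs of distinct matrices into rectangles. The $2^m\times2^m$ matrix with zeros on the diagonal and ones elsewhere has full real rank, so there are at least $2^m$ such rectangles. Hence $L\ge2^mq^{10}$.
\end{proof}

For a given large $n$, take the largest $t$ for which $f$ has at most $n$ variables, and add dummy variables. They change neither complexity, and $\log n=10t+O(\log t)$. So Theorem~\ref{final} gives Theorem~\ref{main}.

\section{Conclusion and Discussion}\label{s5}
Composition with an outer universal relation is additive up to $2\log m+O(1)$ for most inner functions, while for an explicit function a constant fraction of the inner complexity is lost. We leave three questions open.

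The first is whether $\CC(\tU_m\diamond\KW_f)\ge m+\CC(\KW_f)-O(\log(mn))$ holds for every $f$. Theorem~\ref{main} shows that a term of order $\log n$ would be necessary. Our function has logarithmic depth, so it says nothing about a constant-factor loss for functions of depth $\omega(\log n)$. It also leaves untouched the versions of the KRW conjecture in which the inner function may be chosen.

The second is whether the loss for most functions is bounded by a constant. Theorem~\ref{most} gives this only for bounded $m$. For $m\ge2^{n/2}$ it places $\CC(\tU_m\diamond\KW_f)-m$ only between about $n/2$ and $n$.

The third is how much of the inner complexity can disappear. We save one sixth for a total function, and one half for a partial function in Remark~\ref{partial}. The fraction one sixth comes from the width $q^8$ needed in \eqref{budget}, and we have no reason to believe that it is optimal.

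\end{document}
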